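\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Primitive Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an O'Nan--Scott theorem for finite-dimensional Lie algebras and Lie superalgebras over an algebraically closed field of any characteristic (different from $2$ in the super case). The core-free maximal subalgebras fall into five types, each described by necessary and sufficient conditions. In characteristic zero we determine the twisted wreath type explicitly, and so obtain the super version of Morozov's reduction theorem. We apply the result to primitive actions of algebraic group superschemes.
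\end{abstract}
\maketitle

\section*{Introduction}

Our aim is to extend Morozov's theorem on primitive Lie algebras to Lie superalgebras and to positive characteristic. A \emph{primitive pair} $(\g,\h)$ consists of a finite-dimensional Lie superalgebra $\g$ and a maximal subalgebra $\h$ that contains no non-zero ideal of $\g$. Over the complex numbers these pairs describe the transitive Lie superalgebras of vector fields that preserve no non-trivial foliation, and the problem of finding them goes back to Lie. Every maximal subalgebra of a finite-dimensional Lie superalgebra gives a primitive pair after its \emph{core}, the largest ideal contained in it, is factored out.

For complex Lie algebras Morozov \cite{mor} proved that there are three possibilities (see also \cite[Theorem 4.1]{dra}). Either $\g=\h\ltimes V$ for a faithful irreducible module $V$, or $\g=S\oplus S$ with $S$ simple and $\h$ diagonal, or $\g$ is simple. The last case was then treated by Dynkin \cite{dyn}. For finite groups the corresponding reduction is the O'Nan--Scott theorem \cite{asc, lps}.

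Dynkin's part of the problem has been studied for Lie superalgebras in \cite{shch, ls2, ll} and for modular Lie algebras in \cite{ps}, among other papers. Less was known about Morozov's part. Cantarini and Kac \cite{ck} classified the \emph{infinite-dimensional} linearly compact primitive pairs over $\mathbb{C}$. In the terminology below, all of them are of product type. In finite dimension, Alekseevsky and Santi \cite{as} considered complex primitive pairs with non-faithful isotropy representation, and described those that come from irreducible gradings of depth one. For Lie algebras over any field, Towers \cite{tow} showed that a primitive algebra has one abelian, one non-abelian, or two non-abelian minimal ideals. This does not determine $\h$ in the second case, which is the main one.

Leites and Shchepochkina \cite[12.7]{ls1} raised the question of the general form of a primitive Lie superalgebra. They observed that a list up to isomorphism cannot be expected, because the classification of transitive subalgebras of $W(n)=\Der\Lambda(n)$ is wild (see also \cite{ls2}). What one can ask for is a theorem in which such a subalgebra is a parameter, just as an arbitrary transitive permutation group is a parameter in the O'Nan--Scott theorem.

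We prove such a theorem for all primitive pairs and in all characteristics (Theorem \ref{main}). There are five types: \emph{affine, holomorph, product, diagonal} and \emph{twisted wreath}. In the last four a minimal ideal has the form $N=S\otimes A$, where $S$ is simple and $A$ is the tensor product of a truncated polynomial algebra and a Grassmann algebra. We show that, up to an automorphism of $N$, the intersection $\h\cap N$ is $0$, or $T\otimes A$ for a subalgebra $T$ of $S$, or $S\otimes B$ for a subalgebra $B$ of $A$. In each case we determine when $\h$ is maximal. No classification of simple Lie superalgebras is used here.

The twisted wreath type has no counterpart in \cite{mor} or \cite{ck}. In such a pair $\h$ is a complement to the unique minimal ideal, and this ideal is non-abelian. An example is $\mathfrak{osp}(1|2)\ltimes(\mathfrak{sl}_2\otimes\Lambda(2))$. Our general criterion for this type is parallel to the one known for finite groups \cite{asc, bad}. In characteristic zero we go further and find all such pairs. They form two families (Theorem \ref{tw0}). Thus in characteristic zero every primitive pair is built from irreducible modules, transitive superalgebras of derivations, and maximal subalgebras of almost simple Lie superalgebras. We do not classify these ingredients.

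Our main tool is the coinduced form of the theorem on differentiably simple algebras. That theorem is due to Block \cite{block}, and to Kac \cite{kac} and Cheng \cite{cheng} in the super case. The approach through coinduction is Blattner's \cite{bl1, bl2}. We include a short proof, which compares associated graded superalgebras. The point is to apply the result to every $\h$-stable subalgebra of $N$ that maps onto $S$, and not only to $N$.

The first section contains notation and the properties of coinduction that we need. In the second section we describe the stable subalgebras of $S\otimes A$, and in the third we prove the main theorem. The fourth section deals with the twisted wreath type in arbitrary characteristic. In the fifth section, using Kac's classification, we make the diagonal and twisted wreath types explicit in characteristic zero. The last section contains two applications.

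\section{Coinduced superalgebras}

\subsection{Conventions}

The ground field $\Bbbk$ is algebraically closed of characteristic $p\geq 0$. If $p=2$, all superspaces are assumed to be purely even. If $p=3$, Lie superalgebras are required to satisfy $[x,[x,x]]=0$ for odd $x$. Subspaces are always graded, and subalgebras of associative superalgebras contain $1$. Lie superalgebras and their modules are finite-dimensional, except possibly for the coinduced ones below. Simple Lie superalgebras are non-abelian. A Lie superalgebra $\mf a$ is \emph{almost simple} if $S\subseteq\mf a\subseteq\Der S$ for a simple $S$. In this case every non-zero ideal of $\mf a$ contains $S$.

If $p>0$, the word \emph{admissible}, applied to Lie superalgebras, subalgebras, homomorphisms or modules, means restricted. If $p=0$, it imposes no condition. For an admissible $\p$, let $U(\p)$ be the restricted enveloping superalgebra if $p>0$, and the universal one if $p=0$.

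For a subalgebra $\h$ of an admissible Lie superalgebra, let $\h^{\natural}$ be the smallest admissible subalgebra containing it. Then $\h$ and $\h^{\natural}$ have the same stable subspaces in every admissible module, and $[\h^{\natural},\h^{\natural}]=[\h,\h]$. If $\h$ is an ideal, so is $\h^{\natural}$.

A superalgebra is called \emph{standard} if it is isomorphic to
\[A(m,n)=\Bbbk[t_1,\ldots,t_m]/(t_1^p,\ldots,t_m^p)\otimes\Lambda(n),\]
where $m=0$ if $p=0$. The case $A(0,0)=\Bbbk$ is included.

\subsection{Coinduction}

Let $\q\subseteq\p$ be admissible and let $W$ be an admissible $\q$-module. Set
\[\Coind_{\q}^{\p}W=\mathrm{Hom}_{U(\q)}(U(\p),W),\qquad \ev(f)=f(1).\]
For homogeneous $f$ and $u\in U(\p)$ we have $f(u)=\pm\ev(uf)$. A $\q$-equivariant bilinear map of modules induces, by convolution, a $\p$-equivariant bilinear map of the coinduced modules. In particular $A=\Coind_{\q}^{\p}\Bbbk$ is a supercommutative superalgebra, and $\Coind_{\q}^{\p}W$ is an $A$-module. We use three well-known properties (cf. \cite{bl1}).

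\begin{enumerate}
\item[(C1)] A $\p$-stable subspace $V$ of $\Coind_{\q}^{\p}W$ lies in $\Coind_{\q}^{\p}\ev(V)$. In particular, $\ev(V)=0$ implies $V=0$.
\item[(C2)] Let $\dim\p/\q=m|n$. Then $A\simeq A(m,n)$ if $p>0$, and $A\simeq\Bbbk[[t_1,\ldots,t_m]]\otimes\Lambda(n)$ if $p=0$. There is an isomorphism $\Coind_{\q}^{\p}W\simeq W\otimes A$, natural in $W$. It turns convolution into $A$-bilinear extension, and $\ev$ into reduction modulo the maximal ideal $\m$ of $A$.
\item[(C3)] We have $\m/\m^2\simeq(\p/\q)^*$, and the class of $f\in W\otimes\m$ in $W\otimes\m/\m^2$ is the map $x\mapsto\pm\ev(xf)$. Hence, if $W\neq0$, the stabilizer of $\ker\ev$ in $\p$ is $\q$.
\end{enumerate}
Property (C1) follows from the formula for $f(u)$. For the other two, choose a homogeneous basis of a complement to $\q$. The ordered PBW monomials in this basis span a subcoalgebra $D$ with $U(\p)=U(\q)\otimes D$, and restriction to $D$ identifies $\Coind_{\q}^{\p}W$ with $W\otimes D^*$.

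\subsection{Current superalgebras}

For a subspace $B$ of a superalgebra $A$, let $\Der(A;B)$ denote the stabilizer of $B$ in $\Der A$. The next lemma is standard.

\begin{lm}\label{current}
Let $S$ be a simple Lie superalgebra, $A$ a standard superalgebra, and $N=S\otimes A$.
\begin{enumerate}
\item If $V$ is a trivial $S$-module, then every submodule of $S\otimes V$ is $S\otimes E$ for a subspace $E$ of $V$.
\item The ideals of $N$ are the $S\otimes J$ with $J$ an ideal of $A$. The subalgebras containing $S\otimes1$ are the $S\otimes B$ with $B$ a subalgebra of $A$.
\item The centroid of $N$ is $A$, and $\Der N=(\Der S\otimes A)\rtimes\Der A$.
\item For a subalgebra $B$ of $A$, the stabilizer of $S\otimes B$ in $\Der N$ is $(\Der S\otimes B)\rtimes\Der(A;B)$.
\end{enumerate}
\end{lm}
\begin{proof}
The even endomorphisms of the $S$-module $S$ are scalars. Let $\theta$ be an odd one. Taking $\theta$ out of $[\theta x,\theta y]$ in the two possible orders gives $\theta^2[x,y]=-\theta^2[x,y]$. So $\theta^2=0$, and $\theta=0$ by Schur's lemma. By the density theorem $\ad S$ generates $\mathrm{End}(S)$. This gives (1), and (2) follows because $[S,S]=S$.

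An element of the centroid supercommutes with $\ad(S\otimes1)$, so it has the form $1\otimes\theta$. It also supercommutes with $\ad(S\otimes a)$ for all $a$, so $\theta$ is a multiplication. Consequently a derivation $x$ of $N$ defines a derivation $\delta:a\mapsto[x,a]$ of $A$. The derivation $x-1\otimes\delta$ is $A$-linear, so it lies in $\Der S\otimes A$. This proves (3).

Suppose that $d+\delta$ stabilizes $S\otimes B$, where $d\in\Der S\otimes A$ and $\delta\in\Der A$. Applying it to $S\otimes1$ we get $d\in\Der S\otimes B$, and then $\delta B\subseteq B$. The converse is clear.
\end{proof}

We identify $N$ with the ideal $\ad N$ of $\Der N$, and write $\pi:\Der N\to\Der A$ for the projection.

\section{Stable subalgebras}

\begin{pr}\label{key} (cf. \cite{block, bl2, cheng})
Let $M$ be a Lie superalgebra or a finite-dimensional supercommutative superalgebra, on which $\p$ acts admissibly by derivations. Let $I$ be an ideal of $M$ such that $S=M/I$ is a simple Lie superalgebra or $\Bbbk$, respectively. Assume that $I$ contains no non-zero $\p$-stable ideal, and let $\q$ be its stabilizer in $\p$. Then the $\p$-morphism
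\[\iota:M\to\Coind_{\q}^{\p}S\]
that corresponds to $M\to S$ is an isomorphism of superalgebras. In particular, $A=\Coind_{\q}^{\p}\Bbbk$ is standard.
\end{pr}
\begin{proof}
By the Leibniz rule $\iota$ is a homomorphism. Its kernel is a stable ideal contained in $I$, so we may regard $M$ as a subalgebra of $S\otimes A$. Filter it by the ideals $M\cap(S\otimes\m^i)$. Then $\gr M$ is a graded subalgebra of $S\otimes\gr A$ with $\gr_0M=S$. The component $\gr_1M$ is the image of $I$, and it is an $S$-submodule of $S\otimes\m/\m^2$. By Lemma \ref{current}(1) it equals $S\otimes E$ for some $E\subseteq(\p/\q)^*$.

Suppose that a homogeneous $x\in\p$ annihilates $E$. By (C3) we have $\ev(xf)=0$ for all $f\in I$. This means that $xI\subseteq I$, that is, $x\in\q$. Hence $E=\m/\m^2$.

Since $S$ is spanned by products, $S\otimes\gr A$ is generated in degrees $0$ and $1$. Therefore $\gr M=S\otimes\gr A$. It follows that $A$ is finite-dimensional and $M=S\otimes A$.
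\end{proof}

\begin{cor}\label{minimal}
Let $N$ be a non-abelian Lie superalgebra and $\h$ a subalgebra of $\Der N$. If $0$ and $N$ are the only $\h$-stable ideals, then $N\simeq S\otimes A$ with $S$ simple and $A$ standard.
\end{cor}
\begin{proof}
We have $[N,N]=N$, so the quotient by a maximal ideal is simple. Apply Proposition \ref{key} with $\p=\h^{\natural}$.
\end{proof}

From now on $N=S\otimes A$ with $S$ simple and $A$ standard. A subalgebra $\h$ of $\Der N$ is called \emph{transitive} if $0$ and $N$ are the only $\h$-stable ideals of $N$. Equivalently, $0$ and $A$ are the only $\pi(\h)$-stable ideals of $A$. To a transitive $\h$ we attach
\[\p=\h^{\natural},\qquad \q=\{x\in\p\mid x(S\otimes\m)\subseteq S\otimes\m\},\qquad \varphi:\q\to\Der S,\]
where $\varphi$ is the action on $S=N/(S\otimes\m)$. We call $\mf b=\varphi(\q)$ the \emph{component} of $\h$. Proposition \ref{key} identifies $N$ with $\Coind_{\q}^{\p}S$. It also identifies $A$ with $\Coind_{\q}^{\p}\Bbbk$, since each of them is the centroid of $N$.

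An \emph{extension} of $\varphi$ is an admissible homomorphism $\psi:\mf r\to\Der S$ with $\psi|_{\q}=\varphi$, where $\mf r$ is an admissible subalgebra between $\q$ and $\p$. It is \emph{proper} if $\mf r\neq\q$. For an extension, $\Coind_{\mf r}^{\p}S$ is a subspace of $\Coind_{\q}^{\p}S$, both being spaces of maps $U(\p)\to S$.

The second and third statements below play the role of Scott's lemma on subdirect products of simple groups.

\begin{pr}\label{stable}
Let $\h$ be a transitive subalgebra of $\Der N$.
\begin{enumerate}
\item If $M$ is an $\h$-stable subalgebra of $N$, then $T=\ev(M)$ is a $\mf b$-stable subalgebra of $S$ and $M\subseteq\Coind_{\q}^{\p}T$. For every $\mf b$-stable subalgebra $T$, the space $\Coind_{\q}^{\p}T$ is an $\h$-stable subalgebra of dimension $\dim T\dim A$.
\item The $\h$-stable subalgebras $M$ with $\ev(M)=S$ are precisely the $\Coind_{\mf r}^{\p}S$, where $(\mf r,\psi)$ is an extension of $\varphi$. Moreover, $M\neq N$ if and only if the extension is proper.
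\item For $M$ as in (2), some $A$-linear automorphism of $N$ takes $M$ onto $S\otimes B$, where $B$ is a subalgebra of $A$. If $M\supseteq Av$ for a homogeneous $v$ with $\ev(v)\neq0$, then $M=N$.
\item The map $\mf r\mapsto\Coind_{\mf r}^{\p}\Bbbk$ is an anti-isomorphism from the poset of admissible subalgebras between $\q$ and $\p$ onto the poset of $\pi(\h)$-stable subalgebras of $A$. In particular, the latter are standard.
\end{enumerate}
\end{pr}
\begin{proof}
Statement (1) follows from (C1) and (C2).

Let $M$ be a stable subalgebra with $\ev(M)=S$, and put $I=M\cap\ker\ev$. By (C1), $I$ contains no non-zero stable subspace. Its stabilizer $\mf r$ contains $\q$, and the action $\psi$ of $\mf r$ on $M/I=S$ extends $\varphi$. The isomorphism $M\to\Coind_{\mf r}^{\p}S$ of Proposition \ref{key} sends $f$ to the map $u\mapsto\pm\ev(uf)$, which is $f$ itself. So $M=\Coind_{\mf r}^{\p}S$. The rest of (2) follows from (C2).

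Put $B=\Coind_{\mf r}^{\p}\Bbbk\subseteq A$. By (C2), applied to $\mf r$, there is a homomorphism $\sigma:S\to M$ with $\ev\sigma=\mathrm{id}$ and $M=B\sigma(S)$. Its $A$-linear extension $S\otimes A\to N$ is surjective by Nakayama's lemma. So it is an automorphism, and it takes $S\otimes B$ onto $M$. For the last claim of (3) we may therefore assume that $M=S\otimes B$. Write $v=\sum s_i\otimes a_i$ in a homogeneous basis of $S$. Some $a_i$ is invertible, and $Av\subseteq M$ gives $Aa_i\subseteq B$. Thus $B=A$.

The proof of (2), with $\Bbbk$ in place of $S$, shows that the map in (4) is surjective. It reverses inclusions. By (C3) its inverse sends $B$ to the stabilizer of $B\cap\m$, and this map reverses inclusions as well.
\end{proof}

\section{The five types of primitive pairs}

\begin{theorem}\label{main}
Every primitive pair is isomorphic to a pair $(\g,\h)$ of exactly one of the following types, and all pairs of these types are primitive. In \textup{II--V}, $N=S\otimes A$ with $S$ simple and $A$ standard, and $\h$ is a transitive subalgebra of $\Der N$ with component $\mf b$. In \textup{III--V}, $\g$ is the subalgebra $\h+N$ of $\Der N$.
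\begin{enumerate}
\item[I.] \emph{(Affine.)} $\g=\h\ltimes V$, where the abelian ideal $V$ is a faithful irreducible $\h$-module.
\item[II.] \emph{(Holomorph.)} $\h$ contains all inner derivations of $N$, and $\g$ is the external semidirect product $\h\ltimes N$.
\item[III.] \emph{(Product.)} The almost simple pair $(S+\mf b,\mf b)$ is primitive, $T=\mf b\cap S$ is non-zero, and $T\otimes A$ is an ideal of $\h$.
\item[IV.] \emph{(Diagonal.)} $S\otimes B$ is an ideal of $\h$, where $B$ is maximal among the proper $\pi(\h)$-stable subalgebras of $A$.
\item[V.] \emph{(Twisted wreath.)} $N\not\subseteq\h$, the only $\mf b$-stable subalgebras of $S$ are $0$ and $S$, and $\varphi$ has no proper extension.
\end{enumerate}
In types \textup{III, IV} and \textup{V} the intersection $\h\cap N$ equals $T\otimes A$, $S\otimes B$ and $0$, respectively.
\end{theorem}

We divide the proof into three lemmas. They use the following observation.
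\begin{enumerate}
\item[$(*)$] If $\g=\h+N$ for an ideal $N$, then $\mf l\mapsto\mf l\cap N$ is a bijection from the subalgebras between $\h$ and $\g$ onto the $\h$-stable subalgebras between $\h\cap N$ and $N$. Its inverse is $M\mapsto\h+M$.
\end{enumerate}
The first lemma is the usual argument with centralizers (cf. \cite[Theorem 1.1]{tow}).

\begin{lm}
A primitive pair $(\g,\h)$ is of type \textup{I} or \textup{II}, or else $\g=\h+N\subseteq\Der N$ with $N=S\otimes A$ and $\h$ transitive.
\end{lm}
\begin{proof}
Let $N$ be a minimal ideal of $\g$ and $C$ its centralizer. Then $\g=\h+N$. The subalgebra $C\cap\h$ is normalized by $\h$ and by $N$, so it is zero. Thus $\h$ acts faithfully on $N$. If $N$ is abelian, then $\h\cap N=0$ and the pair is of type I.

Let $N$ be non-abelian. Its $\h$-stable ideals are ideals of $\g$. By Corollary \ref{minimal}, $N=S\otimes A$ and $\h$ is transitive. If $C=0$, then $\g\subseteq\Der N$. If $C\neq0$, then $\g=\h+C$. In this case $\h$ and $\g$ have the same image in $\Der N$, and $\h\cap N$ is an ideal of $\g$, hence zero. The pair is then of type II.
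\end{proof}

\begin{lm}
A primitive pair with $\g=\h+N\subseteq\Der N$ and $\h$ transitive is isomorphic to a pair of type \textup{III, IV} or \textup{V}.
\end{lm}
\begin{proof}
By $(*)$, $M=\h\cap N$ is maximal among the proper $\h$-stable subalgebras of $N$. It is an ideal of $\h$. Put $T=\ev(M)$.

If $T=0$, then $M=0$ by (C1). So $N$ has no stable subalgebras other than $0$ and $N$. Proposition \ref{stable}(1),(2) shows that the pair is of type V.

If $T=S$, then by Proposition \ref{stable}(3) we may assume, after conjugating $\h$, that $M=S\otimes B$. By Lemma \ref{current}(4),
\begin{equation}\label{diag}
\h\subseteq(\Der S\otimes B)\rtimes\Der(A;B).
\end{equation}
The subalgebras of $N$ containing $M$ are the $S\otimes B'$ with $B'\supseteq B$. By \eqref{diag}, such a subalgebra is $\h$-stable if and only if $B'$ is $\pi(\h)$-stable. So the pair is of type IV.

Finally, let $0\neq T\neq S$. By Proposition \ref{stable}(1) and the maximality of $M$, we have $M=\Coind_{\q}^{\p}T$, and $T$ is maximal among the proper $\mf b$-stable subalgebras of $S$. In the coordinates (C2) we have $M=T\otimes A$. The normalizer of $T$ in $S$ is $\mf b$-stable, and it is proper because $S$ is simple. So it equals $T$, whence $\mf b\cap S\subseteq T$. On the other hand, $M\subseteq\q$ and $\varphi(M)=T$. Thus $\mf b\cap S=T$. By $(*)$, $\mf b$ is maximal in $S+\mf b$. Its core is zero since $S\not\subseteq\mf b$. So the pair is of type III.
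\end{proof}

\begin{lm}
The pairs of types \textup{I--V} are primitive, $\h\cap N$ is as stated, and the types are disjoint.
\end{lm}
\begin{proof}
In types I and II the ideal complementary to $\h$ is an irreducible $\h$-module, so $\h$ is maximal. The core of $\h$ centralizes this ideal, so it is zero.

In types III--V every non-zero ideal of $\g$ meets $N$ non-trivially, and hence contains $N$. By $(*)$ it suffices to show that $\h\cap N$ is maximal among the proper stable subalgebras of $N$.

In type III, let $M$ be a stable subalgebra containing $T\otimes A$. By $(*)$, applied to $S+\mf b$, the image $\ev(M)$ is $T$ or $S$. In the first case $M=T\otimes A$, by Proposition \ref{stable}(1) and a dimension count. In the second case $M=N$, by Proposition \ref{stable}(3). Since $S\not\subseteq\mf b$, we have $N\not\subseteq\h$. Therefore $\h\cap N=T\otimes A$.

In type IV the inclusion \eqref{diag} holds. It gives $\h\cap N=S\otimes B$, and maximality follows from the description of the stable subalgebras given after \eqref{diag}.

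In type V, Proposition \ref{stable}(1),(2) shows that $0$ and $N$ are the only stable subalgebras. As $N\not\subseteq\h$, we get $\h\cap N=0$.

In type I the unique minimal ideal is abelian. In type II the non-abelian minimal ideal $N$ has a non-zero centralizer. In types III--V it is the unique minimal ideal, and these types are distinguished by the image of $\h\cap N$ in the unique simple quotient of $N$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rem}\label{blocks}
The pairs with $\g$ almost simple are those of types \textup{III} and \textup{V} with $A=\Bbbk$. By Proposition \ref{stable}(4), the condition on $B$ in type \textup{IV} says that $B=\Coind_{\mf r}^{\p}\Bbbk$, where $\q$ is a maximal admissible subalgebra of $\mf r$.
\end{rem}

\section{Pairs of twisted wreath type}

In this section $(\g,\h)$ is of type V. Since $\mf b\cap S$ is a $\mf b$-stable subalgebra, either $S\subseteq\mf b$ or $\mf b\cap S=0$.

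\begin{pr}\label{twgen}
Assume that $S\subseteq\mf b$. Then $\q$ contains no non-zero ideal of $\p$. Moreover, $\p$ has a unique minimal ideal $K$, this ideal is non-abelian, and $\varphi(K\cap\q)\supseteq S$.
\end{pr}
\begin{proof}
Suppose that a minimal ideal $K$ of $\p$ lies in $\q$. Then $\pi(K)A$ is a stable subspace of $\m$, so it is zero by (C1). Hence $K\subseteq\Der S\otimes A$. By (C2), the convolution action on $N$ identifies the $\p$-module $\Der S\otimes A$ with $\Coind_{\q}^{\p}\Der S$, and $\ev(K)=\varphi(K)$. By (C1), $\varphi(K)$ is a non-zero ideal of $\mf b$. So it contains $S$ and is almost simple.

In particular $K$ is non-abelian, and $K\simeq S'\otimes A'$ by Corollary \ref{minimal}. The only non-zero quotient of $S'\otimes A'$ without non-zero nilpotent ideals is $S'$. Therefore $\varphi(K)=S$, and $K\subseteq N$ by (C1). As $K$ is a non-zero stable subalgebra, $K=N$. Then $N\subseteq[\p,\p]\subseteq\h$, a contradiction.

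Now let $K$ be any minimal ideal of $\p$. If $\varphi(K^{\natural}\cap\q)=0$, then $\varphi$ has a proper extension to $\q+K^{\natural}$ that vanishes on $K^{\natural}$. So $\varphi(K^{\natural}\cap\q)$ is a non-zero ideal of $\mf b$, and it contains $S$. Passing to derived subalgebras gives $\varphi(K\cap\q)\supseteq S$. Since $[S,S]\neq0$, no two minimal ideals of $\p$, equal or distinct, can commute. This proves the remaining claims.
\end{proof}

\begin{pr}\label{schreierp}
If $p>0$ and $\Der S/S$ is solvable, then $S\subseteq\mf b$.
\end{pr}
\begin{proof}
Otherwise $\mf b\cap S=0$, and $\mf b$ is solvable. We shall find a $\mf b$-stable subalgebra of $S$ different from $0$ and $S$. If $\mf b=0$, take a line in $S_{\bar0}$. If $\mf b\neq0$, it has a non-zero abelian ideal $\mf i$, and we may assume that $\mf i=\mf i^{\natural}$. If $\mf i_{\bar0}$ consists of nilpotent operators, the common kernel of $\mf i$ is the required subalgebra.

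In the remaining case $\mf i_{\bar0}$ contains $t\neq0$ with $t^p=t$. Since $(\ad t)^2\mf b=0$, we have $[t,\mf b]=(\ad t)^p\mf b=0$. So $\ker t$ is a proper $\mf b$-stable subalgebra. Suppose that it is zero. The eigenspaces of $t$ then form a $\mathbb{Z}/p$-grading of $S$ with trivial zero component, so $\ad x$ is nilpotent for every homogeneous eigenvector $x$. These operators form a weakly closed set. By Jacobson's theorem \cite[II.2]{jac}, a weakly closed set of nilpotent operators generates a nilpotent associative algebra. Hence $S$ is nilpotent, a contradiction.
\end{proof}

The hypothesis holds for all simple Lie algebras when $p>3$, as a consequence of their classification (see \cite{bmp}).

\begin{example}
Let $p>3$ and $\h=\mathfrak{sl}_3$. Let $\q$ be a parabolic subalgebra of codimension $2$, and $\varphi:\q\to\mathfrak{pgl}_2\simeq\mathfrak{sl}_2$ the natural map. Since $\q$ is maximal and $\h$ is simple, $\varphi$ has no proper extension. So $\mathfrak{sl}_3$ is a maximal subalgebra of type \textup{V} in the Lie algebra $\mathfrak{sl}_3\ltimes(\mathfrak{sl}_2\otimes A(2,0))$.
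\end{example}

\section{The case of characteristic zero}

In this section $p=0$. Thus $\p=\h$, $A=\Lambda(n)$ and $\h_{\bar0}\subseteq\q$.

\subsection{Simple Lie superalgebras and their derivations}

We use the following results of Kac \cite[Chapters 2--4 and Proposition 5.1.2]{kac}. A simple Lie superalgebra $S$ with $S_{\bar1}\neq0$ belongs to one of five classes.
\begin{enumerate}
\item[(a)] $\mathfrak{osp}(m|2n)$ with $m\neq2$, $D(2,1;\alpha)$, $G(3)$, $F(4)$. The $S_{\bar0}$-module $S_{\bar1}$ is irreducible, and $\Der S=S$.
\item[(b)] $\mathfrak{psq}(n)$, $n\geq3$. The module $S_{\bar1}$ is irreducible and non-trivial, and $\Der S=S\oplus\Bbbk\Pi$ with $\Pi$ odd and $[\Pi,S_{\bar0}]=[\Pi,\Pi]=0$.
\item[(c)] $\mathfrak{sl}(m|n)$ with $m\neq n$, $\mathfrak{osp}(2|2n)$, and $\mathfrak{psl}(n|n)$, $\mathfrak{spe}(n)$ with $n\geq3$. There is a $\mathbb{Z}$-grading $S=S^-\oplus S_{\bar0}\oplus S^+$, in which $S^{\pm}$ are non-isomorphic irreducible modules. The superalgebra $\Der S$ is spanned by $S$ and the grading derivation.
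\item[(d)] $\mathfrak{psl}(2|2)$. Here $S_{\bar1}=V\otimes\Bbbk^2$ with $V$ an irreducible $S_{\bar0}$-module. We have $\Der S=\mathfrak{sl}_2\ltimes S$, where $\mathfrak{sl}_2$ acts trivially on $S_{\bar0}$ and naturally on $\Bbbk^2$.
\item[(e)] $W(n)$ with $n\geq3$, $S(n)$ with $n\geq4$, $\widetilde S(n)$ with $n\geq4$ even, and $H(n)$ with $n\geq5$. Here $S\subseteq\Der S\subseteq W(n)$. Only $S(n)$ and $H(n)$ have outer derivations. An odd outer derivation occurs only for $H(n)$, and it lies in $\widetilde H(n)$, whose derived subalgebra is $H(n)$.
\end{enumerate}
In class (e), filter $S$ by its intersections with the standard filtration $W(n)_{(i)}$, $i\geq-1$. Then $\gr_{-1}S=\gr_{-1}W(n)$ is a non-trivial irreducible $\gr_0S$-module, and $\gr S$ is generated in degrees $-1,0,1$. We also have $[\gr_{-1}S,\gr_2S]=\gr_1S$. This is immediate for $W(n)$ and $H(n)$. For $S(n)=\gr\widetilde S(n)$ it holds because $\gr_2S\neq0$ and $\gr_1S$ is irreducible.

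\begin{lm}\label{schreier0}
For every pair of type \textup{V} we have $S\subseteq\mf b$.
\end{lm}
\begin{proof}
Suppose that $\mf b\cap S=0$. By (a)--(e), the bracket of two odd derivations of $S$ is inner, so $[\mf b_{\bar1},\mf b_{\bar1}]=0$. If $\mf b_{\bar1}\neq0$, its common kernel is a $\mf b$-stable subalgebra different from $0$ and $S$, which is impossible. So $\mf b_{\bar1}=0$. Then $S_{\bar0}$ is stable, so $S=S_{\bar0}$ and $\Der S=S$. Hence $\mf b=0$, and every line in $S$ is a stable subalgebra. This is again impossible.
\end{proof}

\subsection{Pairs of purely odd codimension}

We call a primitive pair $(\g,\h)$ \emph{odd} if $\g_{\bar0}\subseteq\h$.

\begin{pr}\label{odd}
Let $S\subseteq\mf a\subseteq\Der S$, where $S$ is simple and $S_{\bar1}\neq0$. According to the class of $S$, the subalgebras $\mf e$ for which $(\mf a,\mf e)$ is an odd primitive pair are:
\begin{enumerate}
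\item[(a)] $\mf a_{\bar0}$;
\item[(b)] $\mf a_{\bar0}+(\mf a\cap\Bbbk\Pi)$;
\item[(c)] $\mf a_{\bar0}+S^+$ and $\mf a_{\bar0}+S^-$;
\item[(d)] $\mf a_{\bar0}+V\otimes L$, where $L$ is a maximal proper $(\mf a\cap\mathfrak{sl}_2)$-submodule of $\Bbbk^2$;
\item[(e)] $\mf a\cap W(n)_{(0)}$.
\end{enumerate}
Each of them satisfies $\mf e_{\bar1}\subseteq\rad\mf e$. Every subalgebra $\mf c$ of $\mf a$ that contains $\mf a_{\bar0}$ but not $S$ lies in one of them.
\end{pr}
\begin{proof}
We start with the last statement. In classes (a)--(d) it holds because $\mf c_{\bar1}$ is an $\mf a_{\bar0}$-submodule of $\mf a_{\bar1}$ that does not contain $S_{\bar1}$. In class (e), suppose that $\mf c$ contains an odd $y\notin W(n)_{(0)}$. Since $[S_{\bar0},y]\subseteq\mf c\cap S$, the module $\gr_{-1}(\mf c\cap S)$ is non-zero, so it equals $\gr_{-1}S$. The subalgebra $\gr(\mf c\cap S)$ also contains $\gr_0S$ and $\gr_2S$, hence $\gr_1S$. So it is all of $\gr S$, and $S\subseteq\mf c$, a contradiction.

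The listed spaces are subalgebras. In class (d) one uses that, for a line $L$, the space $[V\otimes L,V\otimes L]\subseteq S_{\bar0}$ has non-zero weight for a torus of $\mathfrak{sl}_2$, and so is zero. In classes (a)--(d), $\mf e_{\bar1}$ is an abelian ideal of $\mf e$. In class (e) it lies in the nilpotent ideal $\mf a\cap W(n)_{(1)}$.

For a given $\mf a$, the listed subalgebras are pairwise incomparable, do not contain $S$, and satisfy $\mf e+S=\mf a$. By the first paragraph they are maximal, and there are no others.
\end{proof}

\begin{cor}\label{oddall}
The odd primitive pairs are the following:
\begin{enumerate}
\item $(\h\ltimes V,\h)$, where $V$ is a purely odd faithful irreducible module over a Lie algebra $\h$;
\item the pairs of Proposition \ref{odd};
\item $((S\otimes\Lambda(1))\rtimes\mf d,\ S\oplus\mf d)$, where $S$ is a simple Lie algebra and $\mf d$ is $\Bbbk\,\partial/\partial\xi$ or $W(1)$.
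\end{enumerate}
\end{cor}
\begin{proof}
These pairs are odd, and they are primitive by Theorem \ref{main} and Proposition \ref{odd}. Conversely, type I gives (1). In types II and V the space $\g/\h\simeq N$ has a non-zero even part. In type III the same is true of $(S/T)\otimes A$ unless $A=\Bbbk$, which gives (2). In type IV the space $S\otimes(A/B)$ is purely odd only if $S_{\bar1}=0$ and $A_{\bar0}\subseteq B$. Since $B$ is a Grassmann algebra with fewer generators than $A$, this forces $A=\Lambda(1)$ and $B=\Bbbk$.
\end{proof}

Together with Remark \ref{blocks}, this makes type IV explicit: the pair $(\mf r,\q)$, taken modulo the core of $\q$ in $\mf r$, must be in the list above.

\subsection{The twisted wreath type}

Let $R$ be a simple Lie superalgebra, let $\Lambda$ be a Grassmann algebra with maximal ideal $\n$, and put $K=R\otimes\Lambda$. Let $\h$ be a transitive subalgebra of $\Der K$ containing $K$. Denote by $\h_*$ the stabilizer of $R\otimes\n$ in $\h$, by $\rho:\h_*\to\Der R$ its action on $R$, and by $\mf a$ the image of $\rho$. Then $R\subseteq\mf a$. We consider two kinds of data $(\h,\q,\varphi)$.

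\begin{enumerate}
\item[(V1)] $R_{\bar1}\neq0$, and $\q=\rho^{-1}(\mf e)$ for a subalgebra $\mf e$ of $\mf a$ from Proposition \ref{odd}. The Lie algebra $S$ is a simple factor of $R_{\bar0}/\rad R_{\bar0}$, and $\varphi$ is the composition
\[\q\to\mf e/\rad\mf e=\mf a_{\bar0}/\rad\mf a_{\bar0}\to S.\]
\item[(V2)] $R=S$ is a Lie algebra, so that $\h=K\rtimes\mf d$ with $\mf d\subseteq\Der\Lambda$. We are given an ideal $J$ with $\Lambda/J\simeq\Lambda(1)$, whose stabilizer $\mf d_J$ in $\mf d$ contains $\mf d_{\bar0}$ and does not stabilize $\n$. We put
\[\q=(S\otimes(\Bbbk+J))\rtimes\mf d_J,\]
and $\varphi$ is the projection onto $S$ with kernel $(S\otimes J)\rtimes\mf d_J$.
\end{enumerate}

\begin{theorem}\label{tw0}
The primitive pairs of type \textup{V} are, up to isomorphism, precisely the pairs $(\h\ltimes\Coind_{\q}^{\h}S,\ \h)$ defined by the data \textup{(V1)} and \textup{(V2)}. In particular, $S$ is always a Lie algebra.
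\end{theorem}

The two implications are proved separately. We shall use the following remark. If a homogeneous $y\in\h$ is not in $\h_*$, then $y$ is odd, and there is an odd $\xi\in\n$ such that
\begin{equation}\label{lower}
[y,s\otimes\xi]\equiv\pm s\otimes1\pmod{R\otimes\n}\quad\text{for all homogeneous } s\in R.
\end{equation}

\begin{lm}
Every pair of type \textup{V} comes from \textup{(V1)} or \textup{(V2)}.
\end{lm}
\begin{proof}
By Lemma \ref{schreier0} and Proposition \ref{twgen}, $\h$ has a unique minimal ideal $K$, which is non-abelian and is not contained in $\q$. The centralizer of $K$ is therefore zero. By Corollary \ref{minimal}, $K=R\otimes\Lambda\subseteq\h\subseteq\Der K$ as above. Put $P=K\cap\q$ and $P_+=P\cap(R\otimes\n)$. Since $\varphi(P)\supseteq S$ is almost simple and $P_+$ is a nilpotent ideal of $P$, we have $\varphi(P_+)=0$.

\emph{Case 1: $\q\subseteq\h_*$.} We have $[\q\cap\ker\rho,P]\subseteq P_+$. So $\varphi(\q\cap\ker\rho)$ centralizes $S$, and hence is zero. Thus $\varphi$ extends to $\q+\ker\rho$, which forces $\ker\rho\subseteq\q$. Therefore $\q=\rho^{-1}(\mf c)$, where $\mf c=\rho(\q)$, and $\varphi$ factors through $\mf c$.

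We have $\mf a_{\bar0}\subseteq\mf c$, and $R\not\subseteq\mf c$ because $K\not\subseteq\q$. Hence $R_{\bar1}\neq0$, and $\mf c$ lies in some $\mf e$ from Proposition \ref{odd}. The map $\mf c\to\mf e/\rad\mf e$ is surjective. Its kernel is solvable, so it has zero image in the almost simple superalgebra $\mf b$. Consequently $\varphi$ extends to $\rho^{-1}(\mf e)$, and so $\mf c=\mf e$.

Now $\mf b$ is an almost simple quotient of a semisimple Lie algebra, so $\mf b=S$ is one of its simple factors. Since $\varphi(P)=S$, this factor belongs to $R_{\bar0}/\rad R_{\bar0}$. We obtain (V1).

\emph{Case 2: $\q\not\subseteq\h_*$.} Choose $y\in\q$ and $\xi$ satisfying \eqref{lower}. Suppose that $R_{\bar1}\neq0$. The space $R_{\bar1}\otimes\xi$ is even, so it lies in $P_+$. Since $P\cap\ker\varphi$ is an ideal of $\q$, its image in $R$ contains $R_{\bar1}$ by \eqref{lower}. As $R_{\bar1}$ generates $R$, this image is $R$. Then $P=(P\cap\ker\varphi)+P_+$ and $\varphi(P)=0$, a contradiction.

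So $R$ is a Lie algebra and $\h=K\rtimes\mf d$. Since $P\supseteq K_{\bar0}$, we have $P=R\otimes B$ for a subalgebra $B\supseteq\Lambda_{\bar0}$. The map $\varphi$ identifies $R=P/P_+$ with $S$, and $P_+=P\cap\ker\varphi$. Thus $\q$ normalizes both $P$ and $P_+$. By Lemma \ref{current}(4), $\q=P\rtimes\mf d'$, where $\mf d_{\bar0}\subseteq\mf d'\subseteq\mf d$ and $\mf d'$ stabilizes $B\cap\n$. Also $\varphi(\mf d')=0$, because $\mf d'$ commutes with $R\otimes1$.

Let $J$ be the largest $\mf d'$-stable ideal of $\Lambda$ contained in $\n$. It contains $(B\cap\n)\Lambda$, and hence $\n^2$. By Proposition \ref{key}, $\Lambda/J\simeq\Lambda(r)$ for some $r$. Here $r\leq1$ since $\n^2\subseteq J$, and $r\geq1$ since $\mf d'$ does not stabilize $\n$. So $J$ defines data of the kind (V2). The homomorphism in these data extends $\varphi$, and therefore coincides with it.
\end{proof}

\begin{lm}
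The data \textup{(V1)} and \textup{(V2)} define pairs of type \textup{V}.
\end{lm}
\begin{proof}
In both cases $\h_{\bar0}\subseteq\q$, so $N=\Coind_{\q}^{\h}S$ is finite-dimensional. The unique minimal ideal $K$ of $\h$ is not contained in $\q$, so $\q$ contains no non-zero ideal of $\h$. By (C3), $\q$ is the stabilizer of $\ker\ev$. It follows that $\h$ acts faithfully on $N$, and that its image does not contain $\ad N$, which would be an ideal inside $\q$. By (C1), $\h$ is transitive on $N$. Its component is $S$. It remains to show that $\varphi$ has no proper extension.

Let $\psi:\mf r\to\Der S=S$ be an extension. Since $S$ is purely even, $\psi$ vanishes on $[\mf r_{\bar1},\mf r_{\bar1}]$. Choose $s\in R_{\bar0}$ with $\varphi(s\otimes1)\neq0$.

Consider (V1). Here $R\otimes\n\subseteq\ker\varphi$. If $\mf r\not\subseteq\h_*$, then \eqref{lower} gives odd elements $y$ and $s\otimes\xi$ of $\mf r$ whose bracket has non-zero image, which is impossible. So $\mf r\subseteq\h_*$. As $\mf e$ is maximal in $\mf a$, either $\mf r=\q$ or $\mf r=\h_*$. The latter is impossible because $s\in[R_{\bar1},R_{\bar1}]$.

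Consider (V2). By Lemma \ref{current}(2), $\mf r\cap K$ is $K$ or $S\otimes(\Bbbk+J)$. Choose an odd $y\in\mf d_J$ and an odd $\xi$ with $y\xi\in1+\n$. Since $y\xi$ is even, it lies in $1+J$, so $\varphi([y,s\otimes\xi])\neq0$. Hence $s\otimes\xi\notin\mf r$, and $\mf r\cap K=S\otimes(\Bbbk+J)$. Thus $\mf r$ normalizes this subalgebra and its intersection $S\otimes J$ with $\ker\psi$. Lemma \ref{current}(4) now gives $\mf r=\q$.
\end{proof}

This proves Theorem \ref{tw0}.

\begin{example}
Take $\h=\mathfrak{osp}(1|2)$ and $\q=S=\mathfrak{sl}_2$ in \textup{(V1)}. Then $\mathfrak{osp}(1|2)$ is a maximal subalgebra of codimension $6|6$ in $\mathfrak{osp}(1|2)\ltimes(\mathfrak{sl}_2\otimes\Lambda(2))$. Taking $\Lambda=\Lambda(1)$ and $J=0$ in \textup{(V2)}, we obtain a pair of type \textup{V} with $N=S\otimes\Lambda(\dim S)$ for every simple Lie algebra $S$.
\end{example}

\section{Applications}

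\subsection{Pairs of non-zero superdimension}

Here the characteristic is arbitrary. The \emph{superdimension} of a superspace $V$ is $\dim V_{\bar0}-\dim V_{\bar1}$, regarded as an element of $\Bbbk$.

\begin{cor}
Let $(\g,\h)$ be a primitive pair such that $\g/\h$ has non-zero superdimension. Then one of the following holds:
\begin{enumerate}
\item the pair is affine;
\item $\g$ is almost simple;
\item $\g=\h\ltimes S$, where $S\subseteq\h\subseteq\Der S$;
\item the pair is of diagonal type with $B=\Bbbk$, so that $S\subseteq\h\subseteq\Der S\oplus\Der A$.
\end{enumerate}
\end{cor}
\begin{proof}
A standard superalgebra other than $\Bbbk$ has superdimension zero. In types II, III and V the superdimension of $\g/\h$ is a multiple of that of $A$, so $A=\Bbbk$. In type IV we have $A\neq\Bbbk$ and $\g/\h\simeq S\otimes(A/B)$ with $B$ standard, so $B=\Bbbk$.
\end{proof}

For Lie algebras in characteristic zero, case (4) does not occur and $\Der S=S$. This is Morozov's theorem.

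\subsection{Primitive actions of group superschemes}

Let $p=0$, and let $\mathbb{G}$ be a connected algebraic group superscheme, not necessarily affine, with Lie superalgebra $\g$ and even part $G$. Masuoka and Zubkov \cite[Section 12]{mz} proved that $\mathbb{G}\mapsto(G,\g_{\bar1})$ is an equivalence onto the category of Harish-Chandra pairs, and that $\mathbb{G}$ is the product of $G$ and a purely odd affine superspace. They also described normal subgroups in terms of pairs.

Call a subalgebra of $\g$ \emph{algebraic} if its even part is the Lie algebra of a closed subgroup of $G$. By these results, connected closed subgroups of $\mathbb{G}$ correspond to algebraic subalgebras, and normal ones to algebraic ideals. Also, $\mathbb{G}$ is affine if and only if $G$ is. The sum of an algebraic subalgebra and an algebraic ideal is algebraic.

\begin{theorem}
Let $\mathbb{H}$ be maximal among the proper connected closed subgroups of $\mathbb{G}$, and assume that it contains no non-trivial normal subgroup of $\mathbb{G}$. Let $\h$ be its Lie superalgebra. Then either $\mathbb{G}$ is a simple abelian variety and $\mathbb{H}$ is trivial, or $\mathbb{G}$ is affine and $(\g,\h)$ is of one of the types \textup{I--V}.
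\end{theorem}
\begin{proof}
Put $\h^0=\h$ and $\h^{i+1}=\{x\in\h^i\mid[x,\g]\subseteq\h^i\}$. Each $\h^{i+1}$ is the kernel of the action of $\h^i$ on $\g/\h^i$, so it is algebraic by induction. The chain stabilizes at the core of $\h$, which is therefore zero.

The center $\mf z$ of $\g$ is algebraic. If $\mf z\neq0$, then $\g=\h+\mf z$, so $\h$ is an ideal and $\h=0$. Then $\g$ is abelian and $\mathbb{G}$ has no non-trivial proper connected subgroups. By the Barsotti--Chevalley theorem, $\mathbb{G}$ is a simple abelian variety or an affine group of dimension $1|0$ or $0|1$. In the last two cases the pair is of type I.

Let $\mf z=0$. The representation of $G$ on $\g$ has finite kernel, so $\mathbb{G}$ is affine. We claim that $\g$ has an algebraic minimal ideal $N$. Recall that a linear Lie algebra generated by nilpotent operators is algebraic. This proves the claim if $\g$ has an abelian minimal ideal. Otherwise take any minimal ideal $N=S\otimes\Lambda(n)$.

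If $\Der S\neq S$, then $S$ is $\mathfrak{psq}(r)$, $\mathfrak{psl}(r|r)$, $\mathfrak{spe}(r)$, $S(r)$ or $H(r)$. So $S_{\bar0}$ is the sum of a semisimple subalgebra and an ideal acting nilpotently on $S$. Hence $N_{\bar0}$ is generated by elements that act nilpotently on $N$, and therefore on $\g$.

If $\Der S=S$, let $C$ be the centralizer of $N$. Then $N+C$ is the kernel of the action of $\g$ on the centroid of $N$, so it is algebraic. The centralizer of $C$ is algebraic too. Their intersection is the sum of $N$ and the center of $C$. This center is an abelian ideal of $\g$, so it is zero. The claim follows.

Thus $\g=\h+N$. Let $\mf l$ be a subalgebra that properly contains $\h$. The algebraic hull of $\mf l_{\bar0}$ normalizes $\mf l$. Together with $\mf l_{\bar1}$ it spans an algebraic subalgebra properly containing $\h$, which must be $\g$. Hence $\mf l$ is an ideal. By $(*)$ we have $\mf l\cap N\neq0$, so $N\subseteq\mf l$ and $\mf l=\g$. Therefore $(\g,\h)$ is primitive, and Theorem \ref{main} applies.
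\end{proof}

\end{document}
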